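\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dlog}{d\log}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newenvironment{Proof}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\title[Frobenius splitting of quiver varieties]{Frobenius splitting of quiver varieties\\ and its failure in every characteristic}
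\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $Q$ be a quiver and let $\M=\M_\theta(v,w)$ be one of Nakajima's smooth quiver varieties \cite{Nakajima} over an algebraically closed field of characteristic $p>0$. These symplectic varieties include the cotangent bundles of the flag varieties of $\SL_r$, the Hilbert schemes of points on resolved Kleinian singularities and the moduli spaces of framed sheaves on the plane. Kumar, Lauritzen and Thomsen \cite{KLT} proved that $T^*(G/P)$ is Frobenius split when $p$ is good. They split the unipotent model of $T^*(G/P)$ by a matrix coefficient of the Steinberg module, and then applied Springer's isomorphism. We ask how far this phenomenon extends among symplectic resolutions.

A fixed quiver variety is split for all large $p$ by general results on rational singularities \cite{Hara}, but these give no bound on $p$. Explicit splittings are known for flag varieties of type $A$ \cite{MehtaKallen} and for Hilbert schemes \cite{KumarThomsen}. Webster \cite{Webster} splits Coulomb branches, a class which contains quiver varieties of affine type $A$.

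We settle the question for all Dynkin and extended Dynkin quivers: \emph{the varieties $\M_\theta(v,w)$ are Frobenius split for all $v,w,\theta$ if and only if $p$ is good for $Q$} (Theorems \ref{main} and \ref{bad}). The splittings have the same shape as in \cite{KLT}. If $\St$ is the Steinberg module of the framing group, there is an equivariant map
$$
\varphi:\St^*\otimes\St\rightarrow \H^0(\M,\O_\M)
$$
such that $\varphi(e)$ splits $\M$ exactly when $e$ has trace $1$. It follows that ample line bundles have no higher cohomology and that the sections of every equivariant line bundle have a good filtration.

Good primes for these quivers include all $p\geq7$, and one might expect such a bound for all symplectic resolutions. There is none. \emph{For every $m\geq3$ we give a quiver variety of dimension $2m-2$ which is Frobenius split if and only if $p\nmid m$} (Theorem \ref{wild}). Thus every nonempty finite set of primes is the exact set of characteristics in which some conical symplectic resolution, smooth over $\Z$, fails to split. Canonical singularities which are not split were known in every characteristic \cite{CTW}. We know of no earlier such symplectic examples. We do not obtain a criterion for an arbitrary wild quiver.

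The splitting comes from algebraic $K$-theory. A $2$-form which is the logarithmic derivative of a class in $K_2$ is fixed by the Cartier operator, and so is its Pfaffian. The multiplicative preprojective relation of \cite{CBShaw} provides such a class, and it takes the place of the unipotent model. That symplectic forms on moduli of local systems come from $K_2$ is an idea we take from Fock and Goncharov \cite{FockGoncharov}, and our formulas are modelled on the quasi-Hamiltonian forms of Van den Bergh \cite{VdB}. In place of Springer's isomorphism we use a comparison of the additive and multiplicative relations, which rests on Schedler's computation of Hochschild homology \cite{Schedler}. For the algebras themselves, such comparisons are in \cite{Kaplan,KaplanSchedler}. The counterexamples are the quivers known in physics as mirrors of $\mathrm{SU}(m)$ gauge theory with many flavours \cite{HananyWitten}. Their analysis is suggested by the abelianization of Coulomb branches, but it uses only linear algebra.

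\section{Notation and preliminaries}

We work over an algebraically closed field $k$ of characteristic $p>0$, with ring of Witt vectors $\Lambda$.

\subsection{Quiver data}
Let $Q$ be a finite connected quiver with vertices $I$ and arrows $Q_1$. Its double has an opposite arrow $a^*$ for each $a\in Q_1$. Call $Q$ \emph{tame} if it is Dynkin or extended Dynkin (the quiver with one loop is included), and \emph{wild} otherwise. For tame $Q$ the prime $2$ is \emph{bad} if $Q$ contains $D_4$, the prime $3$ if $Q$ contains $E_6$, and the prime $5$ if $Q$ contains $E_8$. All other primes are \emph{good}.

Let $F$ be the path algebra of the double over $\Lambda$, graded by length, with paths multiplied like maps. Let $\hat F$ be its completion and $e_i$ the vertex idempotents. Put
$$
r=\sum_{a\in Q_1}[a,a^*],\qquad \Pi=F/(r).
$$
We need the following result of Schedler (\cite{Schedler}, Theorem 13.1.1, summarized in \S1.2), which refines \cite{MOV}.

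\begin{Proposition}\label{torsion}
If $Q$ is tame and $p$ is good, then the $\Lambda$-module $\Pi/[\Pi,\Pi]$ is torsion free.
\end{Proposition}

\subsection{Quiver varieties}\label{quiver}
Let $V$ and $W$ be $I$-graded spaces of dimension vectors $v$ and $w$. Put $G_v=\prod\GL(V_i)$ and $G_w=\prod\GL(W_i)$. A point of $\Rep$ consists of a representation $x$ of the double on $V$ and graded maps $c:W\to V$, $c^*:V\to W$. The moment map is $\mu=r(x)+cc^*$. Fix a stability parameter $\theta\in\Z^I$ with $\theta\cdot v'\neq0$ for all $0\neq v'\leq v$. Then $\M$ is the quotient of the $\theta$-stable part of $\mu^{-1}(0)$ by the free action of $G_v$. We assume that it is not empty.

The following facts are standard \cite{Nakajima,King,CBVdB}. The variety $\M$ is the special fibre of a smooth $\Lambda$-scheme $\M_\Lambda$, which is projective over $\Spec\Lambda[\Rep]^{G_v}$. Its dimension is $2n$, where $n=\sum_{a\in Q_1}v_{s(a)}v_{t(a)}+v\cdot w-v\cdot v$. The form
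$$
\sum_{a\in Q_1}\tr(dx_a\wedge dx_{a^*})+\tr(dc\wedge dc^*)
$$
descends to a symplectic form $\omega$. The space $V$ descends to a vector bundle $\mathcal V$, and $g\in G_w$ acts by $(c,c^*)\mapsto(cg^{-1},gc^*)$. Scaling $\Rep$ grades functions and forms by \emph{weight}. Functions have weights $\geq0$, and $\omega$ has weight $2$.

The generic fibre of $\M_\Lambda$ is geometrically connected (\cite{CB}, \S1). Hence the functions of weight $0$ on $\M_\Lambda$ are the constants, and $\M$ is connected by Zariski's connectedness theorem. We write $K=k(\M)$.

\subsection{Frobenius splitting and volume forms}\label{splitting}
Let $C$ be the Cartier operator on closed rational forms. It is additive and multiplicative, it kills exact forms, and it commutes with \'etale pullback. It satisfies
$$
C(g^p\eta)=g\,C(\eta),\qquad C(g^{p-1}dg)=dg.
$$
For a $2$-form $\eta$ let $\eta^{[j]}$ be its $j$-th divided power. Then $\nu=\omega^{[n]}$ is a volume form on $\M$ of weight $2n$. We say that a regular function $f$ \emph{splits} $\M$ if $C(f\nu)=\nu$. In that case $g\mapsto C(gf\nu)/\nu$ is a Frobenius splitting, and all splittings arise in this way (\cite{BrionKumar}, \S1.3).

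The operator $C$ divides weights by $p$. So if $\M$ is Frobenius split, it is split by a function of weight $2n(p-1)$. For any $f$ of this weight, $C(f\nu)/\nu$ is a constant.

\subsection{Logarithmic forms}
Let $t$ be a formal parameter. We apply $d$ and $C$ to power series coefficient by coefficient. A series $\eta(t)\in\Omega^j_K[[t]]$ is \emph{logarithmic} if it is a finite sum of forms $\dlog f_1\wedge\dots\wedge\dlog f_j$ with $f_i\in K((t))^*$. The divided powers of a logarithmic $2$-form are again logarithmic.

\begin{Lemma}\label{cartier}
Let $\eta(t)$ be logarithmic.
\begin{enumerate}
\item Its coefficients are closed and $C(\eta(t))=\eta(t^p)$.
\item Suppose that $\eta(t)$ has degree $2n$ and is invariant under an action of $\mathbb G_a$ on $\M$ whose vector field $\partial$ is nonzero. Then $\eta(t)=0$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
In (1) we may assume $\eta=\dlog f$. Write $f=t^eg_0\prod_{l\geq1}(1-g_lt^l)$ with $g_l\in K$. The form $\dlog g_0$ is fixed by $C$, and
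$$
\dlog(1-gt^l)=-\sum_{j\geq1}g^{j-1}dg\;t^{lj}.
$$
The operator $C$ kills the terms with $p\nmid j$ and sends $g^{pj-1}dg$ to $g^{j-1}dg$. This proves (1).

In (2) we have $\partial^p=0$, so there is $g_0\in K$ with $\partial g_0\neq0=\partial^2g_0$. Then $g=g_0/\partial g_0$ satisfies $\partial g=1$. By Cartan's formula, $\eta=L_\partial(g\eta)=d(\iota_\partial\, g\eta)$. Hence $\eta(t^p)=C(\eta(t))=0$.
\end{Proof}

\subsection{A central extension}\label{extension}
Let $R$ be a localization of a smooth $\Lambda$-algebra and put $A=R[[t]]$. The formula
$$
\gamma(g,h)=\tr(g^{-1}dg\wedge dh\,h^{-1})
$$
defines a $2$-cocycle on $\GL_\infty(A)$ with values in $\Omega^2_{R/\Lambda}[[t]]$. So the pairs $(\eta,g)$ form a group under
$$
(\eta,g)(\eta',h)=(\eta+\eta'+\gamma(g,h),\,gh).
$$
We call $\eta$ the \emph{form} of $(\eta,g)$, and we write $[g]=(0,g)$. We have $[g][h]=[gh]$ in each of the following cases:
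\begin{itemize}
\item[(a)] $g$ or $h$ has entries in $\Lambda$;
\item[(b)] $g$ and $h$ are block triangular of the same shape, and one of them has identity diagonal blocks;
\item[(c)] the entries of $g$ and $h$ are rational functions over $\Lambda$ of a single element of $A$;
\item[(d)] $h=g^{-1}$, or $g$ and $h$ differ from $1$ in disjoint diagonal blocks.
\end{itemize}
Let $\tilde E$ be the subgroup generated by the $[e]$ with $e$ an elementary matrix. By (b) it contains $[U]$ for every unipotent triangular matrix $U$.

\begin{Lemma}\label{symbols}
If $R$ is local and $(\eta,1)\in\tilde E$, then $\eta=2\sum\dlog f_l\wedge\dlog g_l$ for finitely many $f_l,g_l\in A^*$.
\end{Lemma}
\begin{Proof}
Each Steinberg relation takes place in the unitriangular group for some ordering of the basis. By (b) the Steinberg group of $A$ therefore maps onto $\tilde E$, and $(\eta,1)$ comes from $K_2(A)$. As $A$ is local, $K_2(A)$ is generated by symbols \cite{Stein}. The symbol $\{f,g\}$ is the commutator of lifts of $\diag(f,f^{-1},1)$ and $\diag(g,1,g^{-1})$. Its form is $2\,\dlog f\wedge\dlog g$.
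\end{Proof}

Let $a,b$ be square matrices over $A$ of the same size, with $q=1+ab$ invertible. Put $E^+(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $E^-(b)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$. Then
\begin{equation}\label{gauss}
E^+(a)E^-(b)=E^-(bq^{-1})\,\diag\big(q,(1+ba)^{-1}\big)\,E^+(q^{-1}a).
\end{equation}
Define elements of $\tilde E$, of the kind introduced by Dennis and Stein, by
$$
h(a,b)=[E^-(-bq^{-1})][E^+(a)][E^-(b)][E^+(-q^{-1}a)],\qquad \<a,b\>=h(a,b)\,h(1,ba)^{-1}.
$$
By (\ref{gauss}), $\<a,b\>$ lies over $\diag\big((1+ab)(1+ba)^{-1},1\big)$. For $y\in A^*$ rule (c) gives $h(1,y-1)=[\diag(y,y^{-1})]$, so this element belongs to $\tilde E$.

\begin{Lemma}\label{DS}
\begin{enumerate}
\item If $a\equiv ta_1$ and $b\equiv tb_1$ modulo $t^2$, then the form of $\<a,b\>$ is $2t^2\,\tr(da_1\wedge db_1)$ modulo $t^3$.
\item If $g$ is invertible and $\hat g=\diag(g,g)$, then $\<gag^{-1},gbg^{-1}\>=[\hat g]\<a,b\>[\hat g]^{-1}$.
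\end{enumerate}
\end{Lemma}
\begin{Proof}
If $g_l\equiv1+tX_l$ modulo $t^2$, the form of $\prod_l[g_l]$ is $t^2\sum_{l<l'}\tr(dX_l\wedge dX_{l'})$ modulo $t^3$. Put $\tau=\tr(da_1\wedge db_1)$. For $h(a,b)$ the pairs $(1,2)$, $(1,4)$, $(2,3)$, $(3,4)$ contribute $\tau,-\tau,\tau,\tau$, and the other two pairs contribute $0$. The factors of $h(1,ba)$ have differentials divisible by $t^2$, so they contribute nothing modulo $t^3$. This proves (1). Part (2) follows by applying (b) to each factor.
\end{Proof}

\subsection{The Steinberg module}\label{steinberg}
Choose bases of the $W_i$ and concatenate them to a basis of $W$. Let $T\subset B\subset G_w$ be the diagonal and upper triangular subgroups. Let $\St$ be the tensor product of the irreducible $\GL(W_i)$-modules with highest weights $(p-1)(w_i-1,\dots,1,0)$. Write $\chi:\St^*\otimes\St\to k$ for the trace, $v_+$ for a highest weight vector, and $v_+^*$ for the weight vector dual to it. For $g=(g_i)\in G_w$, the matrix coefficient $v_+^*(gv_+)$ is the $(p-1)$-st power of the product of the proper leading principal minors of all the $g_i$.

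\section{A Springer isomorphism}

Fix an order on $Q_1$. The next proposition converts the additive relation into the multiplicative one. It is proved in the path algebra, before any relation is imposed, because the framing requires this.

\begin{Proposition}\label{springer}
Let $Q$ be tame and $p$ good. For every arrow $a$ of the double there is a series $\hat a=a+(\text{longer paths parallel to }a)$ in $\hat F$, and there is $u\in\hat F$ with constant term $1$ commuting with the $e_i$, such that
$$
\Phi:=\prod_{a\in Q_1}(1+\hat a\,\hat a^*)(1+\hat a^*\hat a)^{-1}=1+ur.
$$
Here $\hat a^*$ denotes the series attached to $a^*$.
\end{Proposition}
\begin{Proof}
We start with $\hat a=a$ and $u=1$, and correct one degree at a time. Suppose that $\Phi\equiv1+ur+z$ modulo paths of length $>l$, where $z$ is homogeneous of degree $l\geq3$. Note that $z$ commutes with the $e_i$.

Invert $p$ in each degree. The Campbell--Hausdorff formula and the congruence $\log(1+xy)\equiv\log(1+yx)$ modulo commutators show that every homogeneous component of $\log\Phi$ is a sum of commutators. Modulo $(r)$ the lowest component of $\log\Phi$ is $z$. So $z$ is torsion in $\Pi/[\Pi,\Pi]$, and by Proposition \ref{torsion} we get $z\in[F,F]+FrF$.

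The module $[F,F]$ is spanned by commutators with arrows and idempotents, and $frg\equiv gfr$ modulo $[F,F]$. After applying the projection $f\mapsto\sum e_ife_i$ we may therefore write
$$
z=\sum_{a\in Q_1}\big([a,y_a]+[a^*,y_{a^*}]\big)+yr .
$$
Here $y_a$ and $y_{a^*}$ have degree $l-1$ and are parallel to $a^*$ and $a$ respectively, and $y$ has degree $l-2$ and commutes with the $e_i$. Replace $\hat a$ by $\hat a+y_{a^*}$, replace $\hat a^*$ by $\hat a^*-y_a$, and replace $u$ by $u+y$. Then $\Phi\equiv1+ur$ modulo paths of length $>l$. The corrections converge in $\hat F$.
\end{Proof}

\section{Frobenius splitting of $\M$}

In this section $Q$ is tame and $p$ is good.

\subsection{A logarithmic $2$-form}
Trivialize the graded bundle $\mathcal V$ on an affine open subset $\Spec R$ of $\M_\Lambda$, so that $x,c,c^*$ become matrices over $R$. Evaluate the series $\hat a,u,\Phi$ of Proposition \ref{springer} at $tx$, and keep the same letters for the resulting matrices over $R[[t]]$. The equation $\mu=0$ gives $\Phi=1-t^2ucc^*$. Put
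$$
b=t\,\Phi^{-1}uc,\qquad b^*=tc^*,\qquad\Psi=1+b^*b .
$$
Then $\Phi(1+bb^*)=1$. Since $\det\Phi=1$, also $\det\Psi=1$. The matrix $\Psi$ does not depend on the trivialization. It is block diagonal, it is congruent to $1$ modulo $t^2$, and $g^*\Psi=g\Psi g^{-1}$ for $g\in G_w$.

Extend all these maps by zero to endomorphisms of $V\oplus W$. Then
$$
S=\Big(\prod_{a\in Q_1}\<\hat a,\hat a^*\>\Big)\<b,b^*\>=\big(\zeta,\ \diag(1_V,\Psi^{-1},1_V,1_W)\big)
$$
for some $2$-form $\zeta$. By Lemma \ref{DS}(2), a change of trivialization conjugates $S$ by $[\diag(g,1,g,1)]$. This element commutes with $S$ by (d). Hence $\zeta$ is defined on all of $\M_\Lambda$. By Lemma \ref{DS}(2) and (a) it is $G_w$-invariant, and by Lemma \ref{DS}(1) it is congruent to $2t^2\omega$ modulo $t^3$.

Let $\Delta_j$ be the $j$-th leading principal minor of $\Psi$, with $\Delta_0=1$. These minors are units. So $\Psi$ has a Gauss decomposition $U_-\prod_j\alpha_j^\vee(\Delta_j)\,U_+$, where the $\alpha_j^\vee$ are the simple coroots of $\SL(W)$. Put
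$$
\tilde\Psi=[U_-]\,[\alpha_1^\vee(\Delta_1)]\,[\alpha_2^\vee(\Delta_2)]\cdots[U_+]=(\beta,\Psi),
$$
placed in the first $W$-block. The form $\beta$ is $T$-invariant and divisible by $t^4$, and $S\tilde\Psi=(\zeta+\beta,1)$ lies in $\tilde E$.

Apply Lemma \ref{symbols} to the local ring of $\M_\Lambda$ at the generic point of $\M$. It shows that $\zeta+\beta$ is divisible by $2$ there, hence on all of $\M_\Lambda$. (The case $p=2$ is one reason for working over $\Lambda$.) Let $\omega(t)$ be the reduction of $\frac12(\zeta+\beta)$ modulo $p$. We have proved:

\begin{Proposition}\label{form}
The series $\omega(t)\in\H^0(\M,\Omega^2_\M)[[t]]$ is logarithmic and $T$-invariant, and $\omega(t)\equiv t^2\omega$ modulo $t^3$.
\end{Proposition}

Define $D\in\H^0(\M,\O_\M)[[t]]$, with constant term $1$, by
$$
\omega(t)^{[n]}=t^{2n}D^{-1}\nu .
$$
The construction involves $t$ only through $(tx,tc,tc^*)$. So the coefficient of $t^l$ in $D$, or in $\Psi$, has weight $l$.

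\subsection{The action of the framing group}
Let $\alpha_j$ be a simple root of $G_w$, with root subgroups $x_{\pm j}$, and let $g=x_j(s)$. Let $y$ be the $(j+1,j)$ entry of $U_-$ and put $q=1+sy$.

\begin{Lemma}\label{transform}
We have $g^*D=qD$. The series $D/\prod_l\Delta_l$ is $G_w$-invariant.
\end{Lemma}
\begin{Proof}
We first work over $\Lambda$, with $s\in\Lambda$. Write $U_-=U'x_{-j}(y)$. Both $U'$ and $gU'g^{-1}$ are lower unitriangular with $(j+1,j)$ entry $0$. By (\ref{gauss}) and (c),
$$
[g][x_{-j}(y)]=[x_{-j}(y/q)]\,[\alpha_j^\vee(q)]\,[x_j(s/q)].
$$
By (a) and (b) it follows that
\begin{equation}\label{conj}
[g]\tilde\Psi[g]^{-1}=[gU'g^{-1}x_{-j}(y/q)]\;[\alpha_j^\vee(q)]\prod_l[\alpha_l^\vee(\Delta_l)]\;[U_+']
\end{equation}
with $U_+'$ upper unitriangular. Thus $g^*y=y/q$, $g^*\Delta_j=q\Delta_j$ and $g^*\Delta_l=\Delta_l$ for $l\neq j$.

The left side of (\ref{conj}) has form $\beta$. To turn the right side into $g^*\tilde\Psi$, we move $[\alpha_j^\vee(q)]$ past $[\alpha_{j-1}^\vee(\Delta_{j-1})]$ and multiply it into $[\alpha_j^\vee(\Delta_j)]$. These two steps produce the forms $-2\,\dlog q\wedge\dlog\Delta_{j-1}$ and $2\,\dlog q\wedge\dlog\Delta_j$. Put $z=\Delta_j/\Delta_{j-1}$, so that $g^*z=qz$. Dividing by $2$ and reducing modulo $p$, we get
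$$
g^*\omega(t)=\omega(t)-\dlog q\wedge\dlog z .
$$

We now work over $k$. If $y=0$, this already gives $g^*D=D=qD$. If $y\neq0$, it shows that the logarithmic form
$$
\xi=\omega(t)-\dlog y\wedge\dlog z
$$
is invariant under the root subgroup. The vector field of this subgroup sends $y$ to $-y^2\neq0$. So $\xi^{[n]}=0$ by Lemma \ref{cartier}(2), and
$$
\omega(t)^{[n]}=\dlog y\wedge\dlog(yz)\wedge\xi^{[n-1]} .
$$
Here $yz$ and $\xi$ are invariant, while $g^*\dlog y=q^{-1}\dlog y$. As $\nu$ is invariant, $g^*D=qD$.

So $D/\prod_l\Delta_l$ is fixed by $T$ and by all simple root subgroups. Its coefficients are $B$-invariant vectors of a rational $G_w$-module, hence $G_w$-invariant.
\end{Proof}

\subsection{The splitting}
By Lemma \ref{transform} and \S\ref{steinberg} we can write
$$
D^{p-1}=J\cdot v_+^*(\Psi v_+)
$$
with a $G_w$-invariant series $J$. The determinants of the blocks of $\Psi$ have been absorbed into $J$. Define a $G_w$-homomorphism $\varphi:\St^*\otimes\St\to\H^0(\M,\O_\M)$ by
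$$
\varphi(\lambda\otimes v')=\text{the coefficient of }t^{2n(p-1)}\text{ in }J\cdot\lambda(\Psi v').
$$

\begin{Theorem}\label{main}
Let $Q$ be a Dynkin or extended Dynkin quiver and let $p$ be good for $Q$. Then every quiver variety $\M=\M_\theta(v,w)$ is Frobenius split. More precisely, for $e\in\St^*\otimes\St$ the function $\varphi(e)$ splits $\M$ if and only if $\chi(e)=1$.
\end{Theorem}
\begin{Proof}
The form $\omega(t)^{[n]}$ is logarithmic, so Lemma \ref{cartier}(1) gives
$$
C(D^{-1}\nu)=t^{2n(p-1)}D(t^p)^{-1}\nu .
$$
For any series $\eta$ of top forms we have $C(D^p\eta)=D(t^p)\,C(\eta)$. Therefore
$$
C(D^{p-1}\nu)=t^{2n(p-1)}\nu .
$$
Comparing coefficients, we see that $\varphi(v_+^*\otimes v_+)$ splits $\M$.

Every $\varphi(e)$ has weight $2n(p-1)$. So $e\mapsto\big(C(\varphi(e)\nu)/\nu\big)^p$ is a $G_w$-invariant linear form on $\St^*\otimes\St$. It is a multiple of $\chi$, because $\St$ is irreducible, and it takes the value $1$ at $v_+^*\otimes v_+$. Hence it equals $\chi$.
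\end{Proof}

\section{Vanishing and good filtrations}

Put $G=\prod\SL(W_i)$. A splitting function $f$ is \emph{canonical} if it is $T$-invariant and $x_j(s)^*f$ has degree at most $p-1$ in $s$ for every simple root $\alpha_j$. Mathieu's theorem (\cite{Mathieu}; \cite{BrionKumar}, Theorem 4.2.13) states that on a $G$-variety with a canonical splitting, the sections of any $G$-equivariant line bundle have a good filtration.

\begin{Corollary}
Let $Q$ be tame and $p$ good.
\begin{enumerate}
\item If $\L$ is an ample line bundle on $\M$, then $\H^i(\M,\L)=0$ for $i>0$.
\item If $\L$ is any $G$-equivariant line bundle on $\M$, then the $G$-module $\H^0(\M,\L)$ has a good filtration.
\end{enumerate}
\end{Corollary}
\begin{Proof}
A splitting embeds $\H^i(\M,\L)$ in $\H^i(\M,\L^{p^l})$ for all $l$ \cite{MehtaRamanathan}. The latter group vanishes for large $l$, because $\M$ is projective over an affine variety. This gives (1). The function $\varphi(v_+^*\otimes v_+)$ is a coefficient of $D^{p-1}$. This series is $T$-invariant, and $x_j(s)^*D^{p-1}=(1+sy)^{p-1}D^{p-1}$ by Lemma \ref{transform}. So the splitting is canonical, and (2) follows.
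\end{Proof}

\section{Bad primes}

The hypothesis on $p$ cannot be dropped. The reason is the familiar behaviour of rational double points in small characteristic.

\begin{Theorem}\label{bad}
If $Q$ is tame and $p$ is bad, then some quiver variety of $Q$ is not Frobenius split.
\end{Theorem}
\begin{Proof}
Choose a subquiver of type $D_4$, $E_6$ or $E_8$ according as $p=2$, $3$ or $5$. Let $v$ be its highest root. Let $W$ be one-dimensional, at the vertex which is joined to the extending vertex in the affine diagram. Then $n=1$. In characteristic zero $\M$ is the minimal resolution of $\mathbb A^2/\Gamma$ for the corresponding group $\Gamma\subset\SL_2$, and weight is polynomial degree \cite{CassensSlodowy}. The nonconstant invariants of $\Gamma$ begin in degree $4$, $6$ or $12$ respectively. So there are none in degree $2(p-1)$, which is $2$, $4$ or $8$.

The image of $\M_\Lambda$ in $\Spec\Lambda[\Rep]^{G_v}$ is closed and flat over $\Lambda$, of relative dimension $2$. Hence $\M$ is a resolution of a normal affine surface. The Grauert--Riemenschneider theorem holds for surfaces in all characteristics \cite{Lipman}, and $\M$ has trivial canonical bundle, so $\H^1(\M,\O)=0$. Nakayama's lemma, applied in each weight, gives $\H^1(\M_\Lambda,\O)=0$. Thus all functions on $\M$ lift to $\M_\Lambda$, and $\M$ has no nonzero function of weight $2(p-1)$. By \S\ref{splitting} it is not split.
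\end{Proof}

\section{Wild quivers}

Fix $m\geq3$ and $\ell\geq1$. Take a chain of vertices, with arrows pointing to the right and with dimensions
$$
1,\ 2,\ \dots,\ m-1,\ \underbrace{m,\ \dots,\ m}_{\ell+1},\ m-1,\ \dots,\ 2,\ 1 .
$$
Add an arrow $a_0$ from the last vertex of dimension $m$ to a new vertex of dimension $1$. Let $W$ be one-dimensional, at the first vertex of dimension $m$. We call the $\ell$ arrows between vertices of dimension $m$ the \emph{middle arrows}. Let $\M_{m,\ell}$ be the resulting quiver variety, for any $\theta$ as in \S\ref{quiver}. The dimension formula gives $n=m-1$.

\begin{Theorem}\label{wild}
If $p\nmid m$, then $\M_{m,\ell}$ is Frobenius split. If $p\mid m$ and $\ell>2(m-1)(p-1)$, then it is not. In particular, for $\ell>2(m-1)^2$ it is Frobenius split exactly when $p\nmid m$.
\end{Theorem}

\subsection{Coordinates}
Let $N$ be a regular nilpotent $m\times m$ matrix, $c$ a column and $c^*$ a row with $c^*c=0$. Put $A=N+cc^*$. These data give a point of $\mu^{-1}(0)$ as follows. At the chain vertices of dimension $j$ put the image of $N^{m-j}$. On the two outer parts of the chain, the maps towards the middle are the inclusions and the maps away from it are given by $N$. On each middle arrow put $(x_a,x_{a^*})=(1,A)$. Finally put $(x_{a_0},x_{a_0^*})=(c^*,c)$.

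Let $\mathfrak t=\{\xi\in k^m:\sum\xi_j=0\}$, and let $\mathfrak t^\circ$ be the open subset where the $\xi_j$ are distinct and nonzero. It is not empty, since $m\geq3$. Put $P_\xi(Y)=\prod(Y-\xi_j)$, and let $\sigma_2,\dots,\sigma_m$ be the elementary symmetric functions on $\mathfrak t$. For $\xi\in\mathfrak t^\circ$ take
$$
A=\diag(\xi),\qquad c=(1,\dots,1)^{\mathrm T},\qquad c_j^*=\xi_j^m/P_\xi'(\xi_j),\qquad N=A-cc^* .
$$
The polynomial $\det(Y-N)$ is monic of degree $m$ and takes the value $\xi_j^m$ at each $\xi_j$, so it equals $Y^m$. The vector $c$ is cyclic for $A$, hence for $N$. So $N$ is regular nilpotent, and $c^*c=\tr A-\tr N=0$.

Let $Z$ be the torus of matrices $z=\diag(z_1,\dots,z_{m-1},1)$. On one middle arrow replace $(1,A)$ by $(z,z^{-1}A)$. The result still lies in $\mu^{-1}(0)$. Its $G_v$-orbit does not depend on which middle arrow was chosen, as one sees by acting with $z^{-1}$ at the vertices in between.

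An $A$-stable subspace of $k^m$ is spanned by coordinate vectors. So it is zero if it lies in $\ker c^*$, and it is $k^m$ if it contains $c$. Every vertex is joined to the first vertex of dimension $m$ by an injective path in one direction and a surjective path in the other. Hence our framed representation is simple, and so stable for every $\theta$. We obtain a morphism
$$
\rho:\mathfrak t^\circ\times Z\rightarrow\M_{m,\ell}.
$$
All maps except those on the chosen arrow depend on $\xi$ alone. Thus $\rho^*\omega$ is the sum of $\sum_{j<m}\dlog z_j\wedge d\xi_j$ and a form on $\mathfrak t^\circ$. Consequently
\begin{equation}\label{volume}
\rho^*\nu=\pm\,d\xi_1\wedge\dots\wedge d\xi_{m-1}\wedge\dlog z_1\wedge\dots\wedge\dlog z_{m-1},
\end{equation}
and $\rho$ is \'etale. In particular the general point of $\M_{m,\ell}$ is a simple representation, so $\M_{m,\ell}$ is a symplectic resolution of the spectrum of its ring of functions.

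\subsection{Functions of small weight}

\begin{Lemma}\label{small}
If $f$ is a function on $\M_{m,\ell}$ of weight $\delta<\ell$, then $\rho^*f\in k[\sigma_2,\dots,\sigma_m]$.
\end{Lemma}
\begin{Proof}
The ring $k[\Rep]^{G_v}$ is multigraded by the degrees in the pairs $(x_a,x_{a^*})$. A multihomogeneous invariant of total degree $\delta'$ has degree at most $\delta'/\ell$ in the pair of some middle arrow. Placing $z$ on that arrow, we see that its pullback involves each $z_j$ only with exponents of absolute value at most $\delta'/\ell$.

Since $\M_{m,\ell}$ is projective over $\Spec k[\Rep]^{G_v}$, there is an equation
$$
f^M+g_1f^{M-1}+\dots+g_M=0
$$
in which $g_i$ is an invariant of degree $i\delta$. The pullback $\rho^*f$ is a Laurent polynomial in $z$. Comparing the highest and the lowest powers of $z_j$ in the equation shows that its exponents have absolute value at most $\delta/\ell<1$. So $\rho^*f$ does not depend on $z$, and we may put $z=1$.

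Now fix $N$ and a cyclic vector $c$, and let $c^*$ vary subject to $c^*c=0$. Then
$$
\det(Y-A)=Y^m-\sum_{j=1}^{m-1}(c^*N^jc)\,Y^{m-1-j}.
$$
This identifies the space of such $c^*$ with $\mathbb A=\Spec k[\sigma_2,\dots,\sigma_m]$, and gives a morphism $\mathbb A\to\mu^{-1}(0)$. It sends $P_\xi$ to a point in the orbit $\rho(\xi,1)$. So $\rho^*f$ comes from a rational function on $\mathbb A$. By the equation above this function is integral over $k[\mathbb A]$, hence it is a polynomial.
\end{Proof}

\subsection{Proof of Theorem \ref{wild}}
Let $h$ be a homogeneous polynomial of degree $j(p-1)$ in $j$ variables. Write $\kappa(h)$ for the coefficient of the monomial in which every variable has exponent $p-1$. Summing monomials over $\F_p^j$ gives
\begin{equation}\label{sum}
\kappa(h)=(-1)^j\sum_{\xi\in\F_p^j}h(\xi).
\end{equation}
We use $\xi_1,\dots,\xi_{m-1}$ as coordinates on $\mathfrak t$. Every polynomial in the $\sigma_j$ is the pullback of a function on $\M_{m,\ell}$, since $P_\xi$ is the characteristic polynomial of $x_{a^*}x_a$ for a middle arrow $a$. If $h\in k[\sigma_2,\dots,\sigma_m]$ has degree $(m-1)(p-1)$ in $\xi$, then by (\ref{volume}) the corresponding function splits $\M_{m,\ell}$ if and only if $\kappa(h)=1$.

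Suppose that $p\nmid m$. Let $h$ be the coefficient of $Y^{p-1}$ in $P_\xi(Y)^{p-1}$. The $m$ linear forms $Y-\xi_j$ are coordinates on $\mathfrak t\times\mathbb A^1$, defined over $\F_p$. So the sum of $\prod(Y-\xi_j)^{p-1}$ over all $\F_p$-points is $(-1)^m$. By (\ref{sum}), $\kappa(h)=\kappa(P_\xi(Y)^{p-1})=1$, and $\M_{m,\ell}$ is split.

Suppose that $p\mid m$, that $\ell>2(m-1)(p-1)$, and that $\M_{m,\ell}$ is split. By \S\ref{splitting} it is split by a function $f$ of weight $2(m-1)(p-1)$. By Lemma \ref{small}, $\rho^*f$ is a polynomial in the $\sigma_j$. Let $h$ be its homogeneous component of degree $(m-1)(p-1)$ in $\xi$. The equation $C(f\nu)=\nu$ and (\ref{volume}) give $\kappa(h)=1$.

Let the $p$-group $(\Z/p)^{m/p}$ act on $\mathfrak t$ by permuting the coordinates cyclically in blocks of size $p$. As $h$ is invariant, the sum in (\ref{sum}) equals the sum over the fixed points. At a fixed point $P_\xi$ is a $p$-th power, so $\sigma_j$ vanishes there whenever $p\nmid j$. The degree of $h$ is prime to $p$, so every monomial of $h$ in the $\sigma_j$ contains such a factor. Hence $h$ vanishes at all fixed points and $\kappa(h)=0$. This contradiction proves the theorem.

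\begin{Remark}
For wild $Q$ the module $\Pi/[\Pi,\Pi]$ has $p$-torsion for every $p$ \cite{Schedler}. Proposition \ref{torsion} is the only place where the proof of Theorem \ref{main} uses the hypotheses on $Q$ and $p$, and Theorem \ref{wild} shows that its failure cannot be circumvented in general. We do not know whether every quiver variety with $p>\max v_i$ is Frobenius split. The varieties $\M_{p,\ell}$ show that this bound could not be lowered for any odd $p$.
\end{Remark}

\end{document}
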